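\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\title[Rotational solitons of the IMCF: a short proof]{A short proof of the classification of rotational solitons of the inverse mean curvature flow in $\Sp^n$ and $\Hy^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dos Reis, Adriano and Furtado have classified the rotational solitons of the inverse mean curvature flow in $\Sp^n$ and $\Hy^n$, $n\ge3$. We give a short proof of their classification, with all its asymptotic constants, by taking the normal component of the Killing field as a variable. The horospherical ends of the three types then come from one repelling equilibrium. The trichotomy at an axis of codimension two becomes that of a damped oscillator, with critical damping at the speed $\lambda=2(n-1)$. The radius of the singular sphere of a cap in $\Sp^n$ satisfies an exact integral identity, from which its logarithmic expansion is read off. We also show that for $\lambda\ge2(n-1)$ the front of this cap has exactly one cuspidal edge and is never the exceptional front.
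\end{abstract}

\maketitle

\section{Introduction}

A hypersurface evolves by the inverse mean curvature flow (IMCF) when its normal velocity is the reciprocal of its mean curvature. The flow is best known for its role in the proof of the Riemannian Penrose inequality \cite{HI}. Its simplest solutions are the solitons, which keep their shape and are carried along by a Killing field or, in Euclidean space, by homotheties.

Euclidean solitons were investigated by Drugan, Lee and Wheeler \cite{DLW}, Castro and Lerma \cite{CL}, Chang \cite{Ch}, and Kim and Pyo \cite{KP}. Krznari\'c and L\'opez \cite{KL} treated curves in the hyperbolic plane. Dos Reis, Adriano and Furtado \cite{RAF} then classified the solitons of $\Sp^n$ and $\Hy^n$, $n\ge3$, that are rotation hypersurfaces in the sense of do Carmo and Dajczer \cite{dCD}. Their classification, \cite[Theorems 2.7--2.12]{RAF}, is the subject of this paper. The only proof we know of is the original one. It uses the angle of the profile as the unknown. It needs barrier and shooting arguments for the outer ends and for each regime at an axis, a centre manifold for the parabolic type, and a two-scale computation in seven steps for the singular radius.

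We reprove these six theorems in full. Let $X$ be the Killing field, $\lambda$ its speed, $N$ the unit normal, and $p=\la X,N\ra/\lambda$. Each of the three difficulties disappears when $p$ is used as a coordinate:
\begin{itemize}[nosep]
\item \emph{The singular radius.} Along a cap in $\Sp^n$, $p$ decreases from $1$ to $0$, whatever the speed. On this fixed interval an integrating factor gives an exact formula for $\cot r_+$, where $r_+$ is the radius of the singular sphere (Lemma~\ref{lem:exact}). The logarithm in the expansion of $r_+$ is the integral of $1/(p+a)$, with $a\asymp\lambda^{-2}$.
\item \emph{The outer ends.} In the equation for $p^2$, a horospherical end is a solution that tends to a simple repelling equilibrium. One argument covers the spherical, hyperbolic and parabolic types (Section~\ref{sub:outer}).
\item \emph{The axes of codimension two.} The normal and tangential components of $X$ solve an analytic system with a sink at the axis. Its linear part is $\ddot\xi+\dot\xi+\mu^2\xi=0$, with $\mu=(n-1)/\lambda$, in both space forms. The three regimes are the overdamped, critically damped and underdamped cases (Proposition~\ref{prop:axis}).
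\end{itemize}
Besides elementary facts on ordinary differential equations, we use two textbook results: the unstable manifold theorem and the Poincar\'e--Dulac theorem in the plane.

One step has no counterpart in \cite{RAF}. For $\lambda=2(n-1)$, the rate asserted in \cite[Theorem 2.10(iii)]{RAF} fails for exactly one front, and we did not find there an argument showing that the cap is not this front. Lemma~\ref{lem:trap} provides one. It also removes the exceptional case left open in \cite[Theorem 2.10(ii)]{RAF}.

The statements, the reduction to one equation, the flux identity, the parameter that regularises the cusps, and the scaling argument for small speed are due to \cite{RAF}. We include their short derivations, and no result of \cite{RAF} is assumed. Components in the moving frame are standard unknowns for soliton curves, see Halldorsson \cite{Ha} and dos Reis and Tenenblat \cite{RT}. For the inverse flow in $\R^2$ they lead to linear equations with constant coefficients \cite{DLW,CL,Ch}, and Proposition~\ref{prop:axis} is a curved version of this fact. For curves in $\Hy^2$, the three types are treated together in \cite{KL}. We do not consider the results of \cite{RAF} on general solitons, or on helicoidal and Hopf-invariant surfaces.

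Section~\ref{sec:main} states the classification, and Section~\ref{sec:red} derives the equations. The spherical and hyperbolic types are treated in Section~\ref{sec:rot}, and the parabolic type in Section~\ref{sec:parab}.

\section{Main results}\label{sec:main}

\subsection{Setting}
The ambient space is $\Sp^n$ ($\ep=1$) or $\Hy^n$ ($\ep=-1$), with $n\ge3$. The mean curvature $H$ is the average of the principal curvatures. A hypersurface with unit normal $N$ is a \emph{soliton} for a Killing field $X$ if
\[
H\la X,N\ra=1 .
\]
We identify solitons that differ by the flow of $X$. The notation $f\sim g$ means $f/g\to1$.

\subsection{Rotation hypersurfaces}
For each type of rotation group there are coordinates in which the metric is
\[
dr^2+\rho(r)^2d\vartheta^2+\beta(r)^2g_{\mathcal O},\qquad r\in I,
\]
and the orbits are the copies of $\mathcal O$. The data are as follows.
\begin{center}
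\begin{tabular}{lccccc}\toprule
type & $\rho$ & $\beta$ & $I$ & $\mathcal O$ & $\delta$\\\midrule
(S) spherical, in $\Sp^n$ & $\cos r$ & $\sin r$ & $(0,\frac\pi2)$ & $\Sp^{n-2}$ & $1$\\
(S) spherical, in $\Hy^n$ & $\cosh r$ & $\sinh r$ & $(0,\infty)$ & $\Sp^{n-2}$ & $1$\\
(H) hyperbolic, in $\Hy^n$ & $\sinh r$ & $\cosh r$ & $(0,\infty)$ & $\Hy^{n-2}$ & $-1$\\
(P) parabolic, in $\Hy^n$ & $e^r$ & $e^r$ & $\R$ & $\R^{n-2}$ & $0$\\\bottomrule
\end{tabular}
\end{center}
In all four rows,
\begin{equation}\label{eq:rb}
\beta_r=\rho,\qquad \rho_r=-\ep\beta,\qquad \rho^2+\ep\beta^2=\delta .
\end{equation}
The \emph{axis} $\{r=0\}$ is a geodesic in type (S), and has codimension two in type (H). In $\Sp^n$ there is also the \emph{far axis} $\{r=\frac\pi2\}$, of codimension two, and we write $x=\frac\pi2-r$. Throughout,
\[
X=\lambda\partial_\vartheta,\quad\lambda>0,\qquad m=n-1,\qquad k=n-2,\qquad \mu=m/\lambda .
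\]

A rotation hypersurface is given by its profile $(r(s),\vartheta(s))$. A prime denotes the derivative in the arc length $s$, and the angle $\sigma$ is defined by
\begin{equation}\label{eq:gauge}
r'=\cos\sigma,\qquad \vartheta'=-\rho^{-1}\sin\sigma .
\end{equation}
On a soliton we may assume $|\sigma|<\frac\pi2$. We shall see that $v=\sin\sigma$ then satisfies
\begin{equation}\label{eq:v}
v_r=\Big(\frac{\ep\beta}\rho-\frac{k\rho}\beta\Big)v+\frac{\mu}{\rho\sqrt{1-v^2}} ,
\end{equation}
and a \emph{solution} means a solution of this equation. If a solution stops inside $I$, it does so at a \emph{singular orbit}, where $|v|\to1$ and $H\to\infty$. The soliton continues beyond this orbit as a \emph{front}, with a cuspidal edge (Lemma~\ref{lem:front}).

\subsection{The classification}
The next six theorems contain Theorems 2.7--2.12 of \cite{RAF}, in the same order.

\begin{theorem}[Translators in $\Hy^n$]\label{thm:transl}
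In type (S) with $\ep=-1$, exactly one soliton $\Sigma_\lambda$ meets the axis. This \emph{cap} is smooth, and $H=1/\lambda$ at its vertex.
\begin{enumerate}[label=(\roman*)]
\item For $\lambda>1$ it is entire, and its end is a bowl end as in Theorem~\ref{thm:outer}.
\item For $\lambda=1$ it is a horosphere. This is the only case in which $H$ is constant.
\item For $\lambda<1$ it ends at a singular sphere $r=r_+(\lambda)$. The function $r_+$ is strictly increasing and tends to $\infty$ as $\lambda\uparrow1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Outer ends in $\Hy^n$]\label{thm:outer}
Let $\ep=-1$. In each of the three types, a solution defined for all large $r$ gives a complete end of one of two kinds.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Bowl end.} For some $\vartheta_\infty$,
\[
v=\frac\mu{k\rho}+O(e^{-2r}),\qquad H\sim\frac1{\lambda\rho},\qquad \vartheta-\vartheta_\infty\sim\frac\mu{2k\rho^2},
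\]
and the end is asymptotic to the totally geodesic hypersurface $\{\vartheta=\vartheta_\infty\}$.
\item \emph{Horospherical end.} Here $1-v\sim1/(2\lambda^2\rho^2)$, $H\to1$ and $\vartheta_r\to-\lambda$.
\end{enumerate}
Exactly one solution $v_B$ is of kind (B). The solutions below $v_B$ are of kind (A), and those above it reach a singular orbit as $r$ increases. In type (S) with $\lambda=1$, $v_B$ is the horosphere.
\end{theorem}

In types (S) and (H), the formulas in (A) give $v=\frac{2\mu}ke^{-r}+O(e^{-2r})$, $H\sim\frac2\lambda e^{-r}$ and $\vartheta-\vartheta_\infty\sim\frac{2\mu}ke^{-2r}$. (The last difference has the opposite sign in \cite{RAF}, but \eqref{eq:gauge} makes $\vartheta$ decrease along the end.) The limiting hypersurface is orthogonal to the axis in type (S) and contains it in type (H).

For $\lambda\ge2(n-1)$, that is, $\mu\le\frac12$, put
\[
\sigma_1=\tfrac12\arcsin2\mu,\qquad \sigma_2=\tfrac\pi2-\sigma_1 .
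\]
A front approaches an axis of codimension two along a \emph{logarithmic spiral} if $\sigma$ has a limit $\sigma_\infty\notin\frac\pi2\mathbb Z$. In that case $\vartheta\sim\ep\tan\sigma_\infty\log\rho$.

\begin{theorem}[Rotators of hyperbolic type]\label{thm:hyp}
In type (H), the outer ends are those of Theorem~\ref{thm:outer}. As $r$ decreases, every front reaches the axis in finite length and winds around it infinitely often.
\begin{enumerate}[label=(\roman*)]
\item Let $\lambda>2(n-1)$. Exactly one solution $v_e$ has $\sigma\to\sigma_1$ as $r\to0$. The solutions above $v_e$ reach the axis with $\sigma\to\sigma_2$. Those below $v_e$ reach a singular orbit at some $r_->0$, after which the front has $\sigma\to\sigma_2-\pi$. All these fronts are logarithmic spirals, with $|H|\sim1/(\lambda r\cos\sigma_i)$ for the corresponding $i$.
\item Let $\lambda=2(n-1)$. Exactly one solution $v_e$ satisfies
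\[
v_e=\frac1{\sqrt2}-\frac{2n-3}{4\sqrt2}\,r^2+O(r^4).
\]
The solutions above $v_e$ reach the axis with $v-\frac1{\sqrt2}\sim1/(2\sqrt2\,|\log r|)$. They and $v_e$ are logarithmic spirals with $\sigma\to\frac\pi4$. The solutions below $v_e$ reach a singular orbit at some $r_->0$. Any solution that takes a value in $(\frac1{\sqrt2},1)$ reaches the axis.
\item Let $\lambda<2(n-1)$. Every solution reaches a singular orbit at some $r_->0$, and its front has infinitely many cuspidal edges, which accumulate at the axis.
\end{enumerate}
\end{theorem}

\begin{theorem}[Caps in $\Sp^n$]\label{thm:sphere}
For $\ep=1$, exactly one soliton $\Sigma_\lambda$ meets the axis. It is smooth, with $H=1/\lambda$ at the vertex. It ends at a singular sphere $r=r_+(\lambda)<\frac\pi2$, so it is not complete. Its front reaches the far axis in finite length and winds around it infinitely often.
\begin{enumerate}[label=(\roman*)]
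\item If $\lambda<2(n-1)$, there are infinitely many cuspidal edges, and $\sigma=c\log(1/x)+O(1)$ with $c=\sqrt{4\mu^2-1}>\mu-\frac12$.
\item If $\lambda>2(n-1)$, there is exactly one cuspidal edge, and the front is a logarithmic spiral with $\sigma\to\frac\pi2+\sigma_1$.
\item If $\lambda=2(n-1)$, there is exactly one cuspidal edge, and $\frac{3\pi}4-\sigma\sim1/(2|\log x|)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The singular radius]\label{thm:rplus}
Let $\Sigma_\lambda$ be a cap that ends at a singular sphere.
\begin{enumerate}[label=(\roman*)]
\item The quotient $r_+/\lambda$ is a smooth function of $\ep\lambda^2$, and $r_+=c_0(n)\lambda+O(\lambda^3)$ as $\lambda\to0$. The constant $c_0(n)\in(\frac12,1)$ is the singular radius of the translating cap of speed $1$ in $\R^n$.
\item For $\ep=1$ and $\lambda\to\infty$,
\[
\frac\pi2-r_+=\frac{K_n}\lambda-\frac{2(n-1)^2K_n\log\lambda}{\lambda^3}+O(\lambda^{-3}),
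\]
where $K_n=(n-1)\int_0^{\pi/2}\cos^{n-2}t\,dt=\sqrt\pi\,\Gamma(\frac{n+1}2)/\Gamma(\frac n2)$.
\item We have $\mathrm{Vol}(\Sigma_\lambda)=\frac\lambda{n-1}\mathrm{Vol}(\Sp^{n-2})\,\rho(r_+)\beta(r_+)^{n-2}$. For $\ep=1$ this tends to $\frac12\mathrm{Vol}(\Sp^{n-1})$ as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

In type (P), $z_1=\vartheta$ and $h=e^{-r}$ are coordinates of the upper half-space, and a dilation makes $\lambda=n-1$. With $\alpha=\frac\pi2-\sigma$ and the direction of $s$ reversed, \eqref{eq:gauge} and \eqref{eq:v} become
\begin{equation}\label{eq:parab}
z_1'=h\cos\alpha,\qquad h'=h\sin\alpha,\qquad \alpha'=-(n-1)\cos\alpha+\frac h{\sin\alpha},\qquad 0<\alpha<\pi .
\end{equation}

\begin{theorem}[Parabolic solitons]\label{thm:parab}
In forward time, every maximal solution of \eqref{eq:parab} ends at a singular orbit, after finite length. In backward time there are three possibilities.
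\begin{enumerate}[label=(\roman*)]
\item It ends at a singular orbit, with $\alpha\to0$.
\item It has a complete end with $h\to0$, $\alpha\to\frac\pi2$, $z_1\to z_1^\infty$ and $H\to0$, asymptotic to the hyperplane $\{z_1=z_1^\infty\}$.
\item It is the unique orbit with $(h,\alpha)\to(0,0)$. Then $\alpha\sim h/(n-1)$ and $H\to1$, and the end is complete and converges to the ideal point $\infty$.
\end{enumerate}
The initial data of (i) and of (ii) form open sets, whose common boundary is the orbit (iii).
\end{theorem}

\section{The reduction}\label{sec:red}

Put $e_r=\partial_r$ and $e_\vartheta=\rho^{-1}\partial_\vartheta$. The profile has tangent $T=\cos\sigma\,e_r-\sin\sigma\,e_\vartheta$ and normal $N=\sin\sigma\,e_r+\cos\sigma\,e_\vartheta$. Our variables are
\[
p=\rho\cos\sigma=\la\partial_\vartheta,N\ra,\qquad q=\rho\sin\sigma=-\la\partial_\vartheta,T\ra,\qquad u=q/\beta .
\]
The frame is parallel along $e_r$, while $\nabla_{e_\vartheta}e_r=(\rho_r/\rho)e_\vartheta$ and $\nabla_{e_\vartheta}e_\vartheta=-(\rho_r/\rho)e_r$. Hence $\nabla_TN=\kappa T$, with $\kappa=\sigma'+(\rho_r/\rho)\sin\sigma$. For $V$ tangent to an orbit, $\nabla_VN=N(\log\beta)V=uV$. So the principal curvatures are $\kappa$, and $u$ with multiplicity $k$. The soliton equation is
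\begin{equation}\label{eq:sol}
H=\frac1{\lambda p},\qquad\text{that is,}\qquad \kappa+ku=\frac\mu p .
\end{equation}
Since $v_r=\sigma'$, this is \eqref{eq:v}. From \eqref{eq:rb} we get
\begin{equation}\label{eq:frenet}
\beta'=p,\qquad p'=-\beta(\ep+u\kappa),\qquad q'=\kappa p,\qquad p^2=\delta-\beta^2(\ep+u^2).
\end{equation}
Combining \eqref{eq:sol} and \eqref{eq:frenet} gives
\begin{equation}\label{eq:flux}
\beta u_\beta=\kappa-u=m(H-u),\qquad (\beta^kq)'=\mu\beta^k .
\end{equation}
The second equation is the \emph{flux identity}.

In the parameter $t$ with $ds=p\,dt$, the equations are smooth for all $\sigma\in\R$:
\begin{equation}\label{eq:t}
\dot r=\rho\cos^2\sigma,\qquad \dot\sigma=\mu+\Big(\ep\beta-\frac{k\rho^2}\beta\Big)\sin\sigma\cos\sigma,\qquad \dot\vartheta=-\sin\sigma\cos\sigma .
\end{equation}
The \emph{fronts} are the maximal orbits of this system. The solutions of \eqref{eq:v} are their pieces in the strip $|\sigma|<\frac\pi2$.

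\begin{lemma}\label{lem:front}
Every front is the graph of a continuous function $\sigma:I\to\R$. Distinct graphs are disjoint, and $\sigma+\pi$ is a front whenever $\sigma$ is. A front meets each line $\sigma\in\frac\pi2+\pi\mathbb Z$ at most once, and crosses it upwards as $r$ increases. At such a point the profile has an ordinary cusp and $|H|\to\infty$.
\end{lemma}

\begin{proof}
Where $\cos\sigma=0$ we have $\dot\sigma=\mu>0$. This gives the crossing property, and shows that $r$ increases strictly. If the crossing occurs at $t=0$, then
\[
\vartheta-\vartheta(0)=\tfrac12\mu t^2+O(t^3),\qquad r-r(0)=\tfrac13\rho\mu^2t^3+O(t^4),
\]
which is an ordinary cusp, and $|H|=1/(\lambda|p|)\to\infty$.

Suppose that $r$ had a limit inside $I$ at one end of a front. Then $\dot\sigma$ and $\ddot r$ would be bounded, the end would take infinite time, and $\dot r\to0$. So $\cos\sigma\to0$, and $\sigma$ would converge although $\dot\sigma\to\mu$. Hence $r$ runs through all of $I$. The other assertions follow from uniqueness and from the $\pi$-periodicity of \eqref{eq:t}.
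\end{proof}

\section{Spherical and hyperbolic types}\label{sec:rot}

\subsection{Caps}\label{sub:caps}
Consider type (S). In this subsection the curvature $\ep$ may be any real number, with $\rho$ and $\beta$ defined by \eqref{eq:rb}, $\beta(0)=0$ and $\rho(0)=1$. Section~\ref{sec:red} is unaffected. A soliton that meets the axis has its principal curvature $u$ bounded there.

\begin{lemma}\label{lem:cap}
Exactly one solution has $u$ bounded as $r\to0$. It defines a smooth cap with $u=H=1/\lambda$ at the vertex, and it depends smoothly on $(\ep,\lambda)$. Let $\gamma=\ep+\lambda^{-2}$. Away from the vertex:
\begin{enumerate}[label=(\roman*)]
\item if $\gamma<0$, then $p'>0$ and $0<u<1/\lambda$, and the cap is entire;
\item if $\gamma=0$, then $u=H=\kappa=1/\lambda$;
\item if $\gamma>0$, then $p'<0$, $u'>0$ and $1/\lambda<u<H$, and the cap ends at a singular sphere.
\end{enumerate}
\end{lemma}

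\begin{proof}
Put $y=\beta^2$. Then
\begin{equation}\label{eq:cap}
2yu_y=m(H-u),\qquad H=\lambda^{-1}\big(1-y(\ep+u^2)\big)^{-1/2}.
\end{equation}
If $u$ is bounded near the axis, integration shows that $u$ is an average of the earlier values of $H$:
\begin{equation}\label{eq:avg}
u(\beta)=\int_0^1m\,z^{m-1}H(z\beta)\,dz .
\end{equation}
In particular $u\to1/\lambda$. The vector field $(2y,m(H-u))$ has a saddle at $(0,1/\lambda)$, with eigenvalues $2$ and $-m$ and stable curve $y=0$. By the unstable manifold theorem \cite[Chapter 9]{Te}, the orbits that leave it form one smooth graph $u=u(y)$, which depends smoothly on the parameters. Since $\vartheta_y=-u/(2\rho^2p)$, the function $\vartheta$ is smooth in $\beta^2$, so the hypersurface is smooth at the vertex.

If $\gamma=0$, the constant $1/\lambda$ solves \eqref{eq:cap}. Let $\gamma>0$. Since $p^2=1-\gamma y+O(y^2)$, we have $p'<0$ near the vertex. At a first zero of $p'$, the function $H=1/(\lambda p)$ has been increasing, so \eqref{eq:avg} gives $1/\lambda<u<H$. Then $\kappa>u$ and $\ep+u\kappa>\gamma>0$, contradicting \eqref{eq:frenet}. This proves the inequalities in (iii). Now $u>1/\lambda$ forces $\beta/\rho<\lambda$, which fails near the right end of $I$ because $\gamma>0$. So the cap ends at a singular sphere.

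For $\gamma<0$ the same argument applies with the inequalities reversed, $u$ being positive by \eqref{eq:avg}. Then $p>1$, and there is no singular orbit.
\end{proof}

\subsection{Outer ends}\label{sub:outer}
We use the scalar case of a classical principle \cite{Ma}. Suppose that $F(y,\cdot)\to F_\infty$ locally uniformly on an open interval as $y\to\infty$, and that $F_\infty$ has only one zero. Then every solution of $w_y=F(y,w)$ defined for all large $y$ tends to this zero or to an end of the interval. Indeed, any other level is eventually crossed in one direction only. So $w$ has a limit, and at an interior limit $F_\infty$ must vanish.

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Both $\rho$ and $\beta$ equal $ce^r(1+O(e^{-2r}))$, with the same constant $c$. So the right-hand side of \eqref{eq:v} tends to $-mv$, and it is positive for $v\le0$. A solution defined for all large $r$ therefore tends to $0$ or to $1$. Its end is complete, because $ds\ge dr$.

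\emph{The case $v\to0$.} The flux identity reads $(\rho\beta^kv)_r=\mu\beta^k/\sqrt{1-v^2}$. One integration gives $v=O(e^{-r})$. The right-hand side is then $\mu c^ke^{kr}(1+O(e^{-2r}))$, and integrating again gives $v=\mu/(k\rho)+O(e^{-2r})$. The other formulas in (A) follow from $H=1/(\lambda\rho\cos\sigma)$ and $\vartheta_r=-\tan\sigma/\rho$. The set $\{\vartheta=\vartheta_\infty\}$ is totally geodesic, being fixed by the reflection $\vartheta\mapsto2\vartheta_\infty-\vartheta$. The distance to it is at most $\rho|\vartheta-\vartheta_\infty|\to0$.

\emph{The case $v\to1$.} Where $v>0$ we may use $y=\beta^2$ and $w=p^2$ as coordinates. By \eqref{eq:sol} and \eqref{eq:frenet},
\begin{equation}\label{eq:w}
w_y=1+ku^2-\frac{\mu u}{\sqrt w},\qquad u=\sqrt{1-\frac{w-\delta}y}.
\end{equation}
As $y\to\infty$, the right-hand side converges in $C^1_{\rm loc}(0,\infty)$ to $m-\mu/\sqrt w$. This function has positive derivative and vanishes at $\lambda^{-2}$. Along our solution $u\to1$, so $w/y\to0$. The limit $w\to0$ would give $w_y\to-\infty$, and the limit $w\to\infty$ would give $w_y\to m$. Both are impossible, so $p\to1/\lambda$. This is (B), since $H=1/(\lambda p)$, $1-v^2=p^2/\rho^2$ and $\vartheta_r=-v/p$.

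\emph{Existence and uniqueness of $v_B$.} Let $J\subset(0,\infty)$ be a compact interval with $\lambda^{-2}$ in its interior. For $y\ge y_0$, with $y_0$ large, the right-hand side of \eqref{eq:w} is increasing in $w\in J$ and has opposite signs at the ends of $J$. So solutions cannot leave $J$ as $y$ decreases to $y_0$. The data at $y_0$ whose solutions stay in $J$ up to $y_1$ thus form nonempty compact sets, which shrink as $y_1\to\infty$. A point of their intersection gives a solution with $v\to1$. The distance between two solutions in $J$ cannot decrease, so only one tends to $\lambda^{-2}$.

\emph{The threshold.} Let $\sigma_B:I\to\R$ be the front of $v_B$. By Lemma~\ref{lem:front}, $\sigma_B<\frac\pi2$ on $I$. A solution below $\sigma_B$ stays in $|\sigma|<\frac\pi2$ as $r$ increases, so it is of kind (A). A solution above $\sigma_B$ can be of neither kind, so it reaches $\sigma=\frac\pi2$. Finally, the horosphere of Lemma~\ref{lem:cap}(ii) has $H=1$, so it is of kind (B).
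\end{proof}

\subsection{Proof of Theorem~\ref{thm:transl}}
We apply Lemma~\ref{lem:cap}, with $\gamma=\lambda^{-2}-1$. For $\lambda>1$ the cap is entire and $v=u\tanh r<1/\lambda$, so its end is of kind (A). For $\lambda=1$ all principal curvatures equal $1$, and the cap is a horosphere. For $\lambda\ne1$, $H$ is strictly monotone.

For $\lambda<1$ the cap ends at a singular sphere. Continuous dependence at $\lambda=1$ gives $r_+\to\infty$ as $\lambda\uparrow1$. Let $\lambda_1<\lambda_2<1$, so that $u_1>u_2$ at the vertex. Let $b$ be the first value of $\beta$ at which $u_1=u_2$ or one of the caps ends. On $(0,b)$ we have $H_1>H_2$ by \eqref{eq:cap}, so $u_1(b)>u_2(b)$ by \eqref{eq:avg}. Thus $p_1(b)<p_2(b)$ by \eqref{eq:frenet}. So the first cap ends at $b$ and the second does not. \qed

\subsection{Proof of Theorem~\ref{thm:rplus}}
At the singular sphere $\sin\sigma=1$, so the value of $u$ there is $u_+=\rho(r_+)/\beta(r_+)$. Put
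\[
W=\int_0^1(1-p^2)^{\frac{n-3}2}dp=\int_0^{\pi/2}\cos^kt\,dt\le1,\qquad\text{so that}\qquad \mu W=K_n/\lambda .
\]

\begin{lemma}\label{lem:exact}
Let $\ep=1$. Parametrise the cap by $p\in[0,1]$, and put $Z=\mu-mpu$. Then
\begin{equation}\label{eq:exact}
u_+=\mu W-\int_0^1(1-p^2)^{\frac{n-3}2}\,Q\,dp,\qquad Q=\frac{uZ^2}{p(1+u^2)+uZ}.
\end{equation}
Moreover $\mu/m\le u\le u_+<\mu W$, and $0<-(1-p^2)u_p<\mu$ for $0<p<1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cap}(iii), $p$ is a parameter. For $0<p<1$ we have $Z=mp(H-u)=p(\kappa-u)\in(0,\mu)$, and hence $0<Q<Z$. Equations \eqref{eq:frenet} and \eqref{eq:flux} give
\[
u'=Z/\beta,\qquad -p'=\beta\,(1+u^2+uZ/p),\qquad \beta^2(1+u^2)=1-p^2 .
\]
Therefore $-(1-p^2)u_p=Z-Q=\mu-mpu-Q$, that is,
\begin{equation}\label{eq:factor}
-\frac d{dp}\Big((1-p^2)^{m/2}u\Big)=(1-p^2)^{\frac{n-3}2}(\mu-Q).
\end{equation}
Integrating over $[0,1]$ gives \eqref{eq:exact}, and the inequalities follow.
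\end{proof}

\emph{(ii) Large speed.} Let $\mu\to0$. All implied constants depend only on $n$. By the lemma, $u\asymp\mu$ on $[0,1]$ and $u_p=O(\mu)$ on $[0,\frac12]$. So, uniformly on $[0,1]$,
\[
u=u_+(1+O(p)),\qquad Z=\mu(1+O(p)).
\]
With $a=\mu u_+\asymp\mu^2$, the integrand in \eqref{eq:exact} is therefore
\begin{equation}\label{eq:integrand}
\frac{\mu a\,(1+O(p))}{p+a+O(\mu^2p)}=\frac{\mu a}{p+a}+O(\mu^3).
\end{equation}
Since $\int_0^1dp/(p+a)=\log(1+1/a)=2\log\lambda+O(1)$, we obtain
\[
u_+=\mu W-2\mu^2u_+\log\lambda+O(\mu^3).
\]
Hence $u_+=\mu W(1-2\mu^2\log\lambda)+O(\mu^3)$. This is (ii), because $\frac\pi2-r_+=\arctan u_+=u_++O(\mu^3)$.

\emph{(iii) Volume.} The flux identity gives $\mu\int\beta^kds=\rho(r_+)\beta(r_+)^k$, which is the formula. For $\ep=1$, by (ii), the volume tends to $W\,\mathrm{Vol}(\Sp^{n-2})=\frac12\mathrm{Vol}(\Sp^{n-1})$.

\emph{(i) Small speed.} The substitution $(r,\beta,u)\mapsto(r/\lambda,\beta/\lambda,\lambda u)$ changes the parameters $(\ep,\lambda)$ in \eqref{eq:cap} to $(\ep\lambda^2,1)$. So $r_+=\lambda f(\ep\lambda^2)$, where $f(\ep)$ is the singular radius for curvature $\ep>-1$ and speed $1$. The cap depends smoothly on $\ep$, and as an orbit of \eqref{eq:t} it crosses $\sigma=\frac\pi2$ transversally. Hence $f$ is smooth, and $c_0(n)=f(0)$. For $\ep=0$ and $\lambda=1$ we have $\rho=1$ and $\beta=r$, so $c_0(n)=1/u_+<1$. The inequality $u<H$ reads $\sin\sigma\cos\sigma<r$. At $\sigma=\frac\pi4$ it gives $c_0(n)>\frac12$. \qed

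\begin{remark}
The identity also gives the next term. Take $n=3$. By \eqref{eq:factor}, $u/\mu\to1/(1+p)$. So $\mu^{-3}$ times the error in \eqref{eq:integrand} converges boundedly to $\big((1-p)^2(1+p)^{-3}-1\big)/p$, whose integral is $-\log2-\frac32$. Including the cubic term of the arctangent, we find
\[
\frac\pi2-r_+=\frac2\lambda-\frac{16\log\lambda}{\lambda^3}+\frac{24\log2+\frac{28}3}{\lambda^3}+o(\lambda^{-3}).
\]
The constant is $25.968\ldots$, in agreement with the value $25.97$ found numerically in \cite{RAF}.
\end{remark}

\subsection{Axes of codimension two}
We treat the axis of type (H) and the far axis of $\Sp^n$ together. In both cases the axis is $\{\rho=0\}$, and $\beta^2=1-\ep\rho^2$. Put $\phi=-\ep\sigma$. Here fronts that differ by a multiple of $\pi$ are identified, and the formulas for $\phi$ in (i) and (ii) below hold modulo $\pi$.

\begin{proposition}\label{prop:axis}
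As $\rho\to0$, every front has finite length and $\vartheta\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu<\frac12$, exactly one front has $\phi\to\sigma_1$, and all the others have $\phi\to\sigma_2$. Correspondingly, $\vartheta=-\tan\sigma_i\log\rho+O(1)$.
\item If $\mu=\frac12$, exactly one front has $\phi=\frac\pi4+\ep\frac{2n-3}4\rho^2+O(\rho^4)$, and all the others have $\phi-\frac\pi4\sim1/(2|\log\rho|)$.
\item If $\mu>\frac12$, every front has $\phi=\sqrt{4\mu^2-1}\,\log\rho+O(1)$.
\end{enumerate}
\end{proposition}

We call the distinguished front in (i) and (ii) \emph{exceptional}. The proof uses the Poincar\'e--Dulac theorem in the following form, see \cite[Chapter 5]{Ar} or \cite[\S5]{IY}.

\smallskip
\emph{Let $\dot\xi=A\xi+O(|\xi|^2)$ be real analytic near $0\in\R^2$, and let the eigenvalues of $A$ have negative real parts. Then a real analytic substitution $\eta=\xi+O(|\xi|^2)$ turns the system into $\dot\eta=A\eta$, unless the eigenvalues are $\ell$ and $j\ell$ for an integer $j\ge2$. In that case it turns the system, in a basis of eigenvectors, into $\dot\eta_1=\ell\eta_1$, $\dot\eta_2=j\ell\eta_2+c\eta_1^j$ for some $c\in\R$.}

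\begin{proof}[Proof of Proposition~\ref{prop:axis}]
Let $\xi=(p,-\ep q)=\rho(\cos\phi,\sin\phi)$ and $\tau=\ep t$. By \eqref{eq:sol} and \eqref{eq:frenet},
\[
\frac{d\xi_1}{d\tau}=-\beta\xi_1+M\xi_2,\qquad \frac{d\xi_2}{d\tau}=-M\xi_1,\qquad\text{where}\quad \beta=\sqrt{1-\ep|\xi|^2},\quad M=\mu+\frac{\ep k\xi_1\xi_2}\beta .
\]
This system is analytic near $0$ and invariant under $\xi\mapsto-\xi$. Its linear part is
\[
A=\begin{pmatrix}-1&\mu\\-\mu&0\end{pmatrix},\qquad\text{with characteristic polynomial}\quad \ell^2+\ell+\mu^2 .
\]
So the origin is a sink. By Lemma~\ref{lem:front}, every front tends to it as $\tau\to\infty$. Hence $\rho$ decays exponentially, and the length $\int|p|\,d\tau$ is finite. In polar form, \eqref{eq:t} reads
\begin{equation}\label{eq:polar}
\frac{d\log\rho}{d\tau}=-\beta\cos^2\phi,\qquad \frac{d\phi}{d\tau}=-\mu+\Big(\beta-\frac{\ep k\rho^2}\beta\Big)\sin\phi\cos\phi,\qquad \frac{d\vartheta}{d\tau}=\sin\phi\cos\phi .
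\end{equation}
The bracket equals $1-\ep(k+\frac12)\rho^2+O(\rho^4)$, so
\begin{equation}\label{eq:wind}
\vartheta=\phi+\mu\tau+O(1).
\end{equation}
It remains to solve the normal form. In (i) and (ii), $\phi$ will be bounded, so that $\vartheta\to\infty$.

(i) The eigenlines are $\phi=\sigma_i$, with eigenvalues $-\cos^2\sigma_i$. The slower one is $\ell=-\cos^2\sigma_2$. Its coordinate is $\eta_1=ae^{\ell\tau}$, and the other coordinate is $o(e^{\ell\tau})$, also in the resonant case. So $\phi\to\sigma_2$ if $a\ne0$. The two orbits with $a=0$ have $\phi\to\sigma_1$, so they are exchanged by $\xi\mapsto-\xi$. In both cases $\log\rho=-\tau\cos^2\sigma_i+O(1)$. Now use \eqref{eq:wind} and $\mu=\sin\sigma_i\cos\sigma_i$.

(ii) The normal form is linear, with solutions $\eta=e^{-\tau/2}\big((a,b)+\frac\tau2(b-a)(1,1)\big)$. If $a\ne b$, then $|\log\rho|\sim\tau/2$ and
\[
\tan\Big(\phi-\frac\pi4\Big)=\frac{\xi_2-\xi_1}{\xi_1+\xi_2}=\frac{b-a+o(1)}{(b-a)\tau+O(1)}\sim\frac1\tau .
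\]
The two orbits with $a=b$ have $\phi-\frac\pi4=O(\rho)$, so they are exchanged by $\xi\mapsto-\xi$. With the origin they form the graph of an odd analytic function of $\xi_1$. On them $\phi$ is therefore analytic in $\rho^2$, say $\phi=\frac\pi4+c\rho^2+O(\rho^4)$. The terms of order $\rho^2$ in \eqref{eq:polar} give $-c=-\frac\ep2(k+\frac12)$, so $c=\ep\frac{2n-3}4$.

(iii) The eigenvalues are $-\frac12\pm i\omega$, with $\omega=\sqrt{\mu^2-1/4}$, and the linear flow turns clockwise. So $\log\rho=-\tau/2+O(1)$ and $\phi=-\omega\tau+O(1)$. By \eqref{eq:wind}, $\vartheta=(\mu-\omega)\tau+O(1)\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}
Here $\phi=\sigma$ and $\rho=r+O(r^3)$. Proposition~\ref{prop:axis} gives the finite length and the winding. For $\mu>\frac12$ it gives $\sigma\to-\infty$, which proves (iii) by Lemma~\ref{lem:front}.

Let $\mu\le\frac12$. Let $\sigma_e$ be the exceptional front, normalised by $\sigma_e\to\sigma_1$, and put $v_e=\sin\sigma_e$ on the interval where $|\sigma_e|<\frac\pi2$. We follow a solution as $r$ decreases, using Lemma~\ref{lem:front}. If it starts above $v_e$, then $\sigma_e<\sigma<\frac\pi2$ persists. So it reaches the axis, with $\sigma\to\sigma_2$. If it starts below $v_e$, its front satisfies $\sigma_e-\pi<\sigma<\sigma_e$. A non-exceptional front with limit $\sigma_2$ lies above $\sigma_e$ near the axis, also for $\mu=\frac12$. So the limit is $\sigma_2-\pi$, and the front crosses $\sigma=-\frac\pi2$. The expansions follow from Proposition~\ref{prop:axis}, $v=\sin\sigma$ and $H=1/(\lambda p)$.

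Finally, let $\mu=\frac12$. Since $\beta>1$, \eqref{eq:polar} gives $d\sigma/d\tau>0$ at $\sigma=\frac\pi4$, for every $r>0$. So the inequalities $\frac\pi4<\sigma<\frac\pi2$ persist up to the axis. \qed

\subsection{Proof of Theorem~\ref{thm:sphere}}
Here $\phi=-\sigma$ and $\rho=\sin x$. Lemma~\ref{lem:cap}(iii), Lemma~\ref{lem:front} and Proposition~\ref{prop:axis} give the assertions common to the three cases, as well as (i). Parts (ii) and (iii) follow from Proposition~\ref{prop:axis} and the next lemma, since $\pi-\sigma_2=\frac\pi2+\sigma_1$.

\begin{lemma}\label{lem:trap}
Let $\ep=1$ and $\mu\le\frac12$. The front of the cap satisfies $\frac\pi2<\sigma<\frac{3\pi}4$ for $r>r_+$, and it is not exceptional.
\end{lemma}

\begin{proof}
Let $t=0$ at the first cusp, and put
\[
\zeta=-\cot\sigma,\qquad E=\Big(k+\frac12\Big)\frac{\rho^2}\beta,\qquad b(\zeta)=\frac{2\zeta^2}{1+\zeta^2}=2\cos^2\sigma .
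\]
By Lemma~\ref{lem:front}, $\sigma>\frac\pi2$ for $t>0$. Since $1-\beta\le\rho^2/(2\beta)$, \eqref{eq:t} gives, as long as $\zeta\le1$,
\begin{align*}
\dot\zeta&=\mu(1+\zeta^2)-\zeta\,(\beta-k\rho^2/\beta)\le\tfrac12(1-\zeta)^2+\zeta E,\\
\dot E&=-(\beta+1/\beta)\cos^2\sigma\,E\le-b(\zeta)E .
\end{align*}
Write $W_k$ for $W$. The recursion $W_{k+2}=\frac{k+1}{k+2}W_k$ shows that $(2k+1)W_k^2$ increases when $k$ is replaced by $k+2$, and its limit is $\pi$ by Wallis' formula. So Lemma~\ref{lem:exact} gives
\[
E\le E(0)<(k+\tfrac12)u_+^2<\tfrac18(2k+1)W^2<\tfrac\pi8 .
\]

Let $F(\zeta)=\int_\zeta^1b$ and $\Psi=F(\zeta)-E$. The function $F$ is decreasing and concave on $[0,1]$, and $F(\frac13)\ge2-\frac\pi2-\frac2{81}>\frac25$. For $\zeta\le\frac13$ we thus have $\Psi>c:=\frac25-\frac\pi8>0$. For $\frac13\le\zeta\le1$, concavity gives $F\ge\frac12(1-\zeta)$, and so
\[
\dot\Psi=-b\dot\zeta-\dot E\ge b\,(1-\zeta)\big(E-\tfrac12(1-\zeta)\big)\ge-b\,(1-\zeta)\Psi .
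\]
Since $0\le b\le1$, it follows that, as long as $\zeta\le1$,
\begin{equation}\label{eq:psi}
\Psi(t)\ge c\exp\Big(-\int_0^t(1-\zeta)\,dt\Big)>0 .
\end{equation}
But $\Psi=-E<0$ at $\zeta=1$. Hence $\zeta<1$, that is, $\sigma<\frac{3\pi}4$, for all $t>0$.

For $\mu<\frac12$ this excludes the exceptional limit $\pi-\sigma_1>\frac{3\pi}4$. For $\mu=\frac12$, the exceptional front has $\Psi\to0$, while $1-\zeta=O(\rho^2)$ is integrable in $t$. This contradicts \eqref{eq:psi}.
\end{proof}

\section{The parabolic type}\label{sec:parab}

\begin{proof}[Proof of Theorem~\ref{thm:parab}]
Here $\mu=1$, and forward time in \eqref{eq:parab} corresponds to decreasing $r$. By \eqref{eq:v}, $v_r\ge e^{-r}-m$. As $|v|<1$, no solution extends to $r=-\infty$. By Lemma~\ref{lem:front}, each one ends at a singular orbit after finite length.

For increasing $r$ we apply Theorem~\ref{thm:outer}. The solutions above $\sigma_B$ give (i), and those below it give (ii). These two parts of the strip $|\sigma|<\frac\pi2$ are open, and their common boundary is the graph of the continuous function $\sigma_B$. Along $v_B$ we have $\alpha\to0$ and $H=h/(m\sin\alpha)\to1$, so $\alpha\sim h/m$. Also $dz_1/dr\to-m$, so the end converges to $\infty$. This is (iii).
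\end{proof}

\end{document}
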